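\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}

\title{A SHORT PROOF OF OPTIMAL SEQUENTIAL DETECTION IN MULTI-STREAM DATA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider many normal data streams, a small fraction of which shift in mean at an unknown time.
Chan (2017) identified the smallest detection delay compatible with a given average run length,
as the number of streams grows, and proposed a stopping rule to attain it.
We give a short proof of this result.
The lower bound comes from H\"older's inequality and one moment of the likelihood ratio,
of order between one and two.
The same inequality serves the logarithmic domain, the polynomial domain and the minimax setting.
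The upper bound comes from one Chernoff bound.
Neither argument truncates the likelihood ratio or the score.
In the polynomial domain the original upper bound is false as stated,
because the set of affected streams may be empty.
We prove that it holds once this event is excluded.
\end{abstract}

\section{Introduction}

Consider $N$ data streams that are monitored together.
At an unknown time $\nu$ the mean increases in an unknown subset $\cN$ of them.
An alarm should follow soon after $\nu$, and false alarms should be rare.
Mei \cite{Mei10} addresses this problem by adding CUSUM statistics over the streams,
and Xie and Siegmund \cite{XS13} by a mixture likelihood ratio.

Chan \cite{Chan17} develops the optimality theory for $N \rightarrow \infty$.
He finds that the best delay tends to 1, is logarithmic in $N$, or is polynomial in $N$,
according to the sparsity of $\cN$.
For the lower bound he constructs a Neyman--Pearson test and controls a truncated log likelihood ratio
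through its mean, variance, maximum and remainder, in three parameter ranges.
A separate argument deals with the minimax setting.
For the upper bound he truncates the score and applies laws of large numbers in four parameter ranges.

Huang \cite{Hua23} studies a different score, and formulates the polynomial domain with $\# \cN$ fixed.
For the lower bound in the logarithmic domain she refers to \cite{Chan17}.
Gong, Kipnis and Xie \cite{GKX24} study higher criticism,
with a growing mean shift and a short time horizon.
We know of no proof of Chan's logarithmic lower bound other than the original one.

In fixed-sample detection of sparse mixtures, lower bounds are usually obtained
from a truncated second moment, following Ingster \cite{Ing97},
or from the Hellinger distance, as in Cai and Wu \cite{CW14}.
We use instead the converse based on H\"older's inequality, or equivalently on R\'enyi divergence.
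This is a standard tool of information theory,
see Arimoto \cite{Ari73} and Polyanskiy and Verd\'u \cite{PV10}.
Likelihood ratio moments of order just above one appear in multiscale testing \cite{DS01},
and the second moment appears in single-stream change detection \cite{HV24}.
Chernoff bounds are applied to sparse mixtures by Ligo, Moustakides and Veeravalli \cite{LMV15}.
What we add is the observation that in Chan's problem an untruncated moment,
of suitably chosen order, already gives the sharp constant.

In this paper we prove the lower bound and the matching upper bound,
Theorems 1 and 2 of \cite{Chan17}, from first principles.
One clause of the latter has to be corrected, and we show why.
The CUSUM variant in Theorem 3 of \cite{Chan17} is not considered.
In Section 2 we state the lower bound, and in Section 3 the upper bound.
Sections 4 and 5 contain the proofs.
Appendix A explains the order of the moment, and Appendix B covers the minimax setting.

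\section{Lower bound on the detection delay}

Each $n \in \{1,\ldots,N\}$ belongs to $\cN$ with probability $p$, independently of the others.
Given $\cN$, the observations $X_{nt}$, $1 \leq n \leq N$, $t \geq 1$,
are independent and normal with variance 1.
Their mean is a fixed $\mu>0$ if $n \in \cN$ and $t \geq \nu$, and is 0 otherwise.
We write $P_\nu$, $E_\nu$ for this model, and $P_\infty$, $E_\infty$ when there is no change.

A stopping rule $T$ has average run length ${\rm ARL}(T)=E_\infty T$.
We consider Pollak's \cite{Pol85} delay, and its version given that some stream is affected:
\begin{eqnarray*}
D_N(T) & = & \sup_{\nu \geq 1} E_\nu(T-\nu+1 \mid T \geq \nu), \\
D_N^+(T) & = & \sup_{\nu \geq 1} E_\nu(T-\nu+1 \mid T \geq \nu, \ \cN \neq \emptyset).
\end{eqnarray*}
The suprema are over $\nu$ with $P_\infty\{T \geq \nu\}>0$.
The event $\{T \geq \nu\}$ is decided before the change.
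Hence it has the same probability under $P_\nu$ and $P_\infty$,
and it is independent of $\cN$ and the observations from time $\nu$ onwards.

The run length requirement $\gamma$ and the fraction $p$ satisfy, as $N \rightarrow \infty$,
\begin{equation} \label{regime}
\log \gamma \sim N^\zeta, \qquad p \sim N^{-\beta}, \qquad \mbox{with } 0<\zeta<1, \ 0<\beta<1.
\end{equation}
Let $x=\sqrt{1-\zeta}$.
For $\frac{1-\zeta}{2}<\beta<1-\zeta$, let $y=\sqrt{1-\zeta-\beta}$ and define
\begin{equation} \label{rho}
(\rho,q_*) = \left\{ \begin{array}{ll}
\big(\beta-\frac{x^2}{2}, \ 2\big) & \mbox{ if } \beta \leq \frac{3(1-\zeta)}{4}, \\[4pt]
\big((x-y)^2, \ \frac{x}{x-y}\big) & \mbox{ if } \beta > \frac{3(1-\zeta)}{4}.
\end{array} \right.
\end{equation}
Here $\rho=\rho(\beta,\zeta)$ is the constant of \cite{CW15, Chan17},
which at $\zeta=0$ is the detection boundary of \cite{DJ04, Ing97}.
The number $q_*$ will be the order of our moment.
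It lies in $(1,2]$, because $0<2y<x$ in the second line of (\ref{rho}).
Substituting either line, with $\beta=x^2-y^2$, gives
\begin{eqnarray}
& & q_*(q_*-1)\rho = q_* \beta-x^2, \label{id1} \\
& & q_*^2 \rho \leq x^2, \qquad \tfrac{1}{2}(q_*^2 \rho-x^2)-(q_*-1)^2 \rho = \beta-x^2. \label{id2}
\end{eqnarray}
The proofs use only these relations, and do not distinguish the two lines of (\ref{rho}).

\begin{thm} \label{thm1}
Assume {\rm (\ref{regime})}, and let ${\rm ARL}(T) \geq \gamma$.

{\rm (a)} For $\frac{1-\zeta}{2}<\beta<1-\zeta$,
$$\liminf_{N \rightarrow \infty} \frac{D_N(T)}{\log N} \geq 2\mu^{-2}\rho.$$

{\rm (b)} For $\beta>1-\zeta$,
$$\liminf_{N \rightarrow \infty} \frac{\log D_N(T)}{\log N} \geq \beta+\zeta-1.$$
Both bounds also hold for $D_N^+(T)$.
\end{thm}

\section{Optimality of the detectability score}

For a window $[s,t]$ of length $k=t-s+1$,
let $S_{nst}=\sum_{i=s}^t X_{ni}$ and $Z_{nst}=S_{nst}/\sqrt{k}$.
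Given $0<p_0 \leq 1$, the detectability score of the window is
$$V_{st}=\sum_{n=1}^N \log\{1+p_0[W(Z_{nst})-1]\}, \qquad W(z)=\lambda e^{(z^+)^2/4},$$
where $\lambda=2(\sqrt{2}-1)$. Chan's stopping rule is
$$T_S=\inf\{t: V_{st} \geq b \mbox{ for some } 1 \leq s \leq t \mbox{ with } t-s+1 \in \cK\},$$
where $\cK=\{1,\ldots,k_1\} \cup \{\lfloor r^j k_1 \rfloor: j \geq 1\}$,
for an integer $k_1 \geq 1$ and a fixed $r>1$.

\begin{thm} \label{thm2}
Let ${\rm ARL}(T_S)=\gamma$. Then $b \leq \log(4\gamma^2+2\gamma)$.
Assume further {\rm (\ref{regime})}, $k_1/\log N \rightarrow \infty$,
and $p_0=c[(\log \gamma)/N]^{1/2}$ with $c>0$ fixed.

{\rm (a)} For $\beta<\frac{1-\zeta}{2}$, both $D_N(T_S)$ and $D_N^+(T_S)$ tend to $1$.

{\rm (b)} For $\frac{1-\zeta}{2}<\beta<1-\zeta$,
both $D_N(T_S)$ and $D_N^+(T_S)$ are asymptotic to $2\mu^{-2}\rho \log N$.

{\rm (c)} For $\beta>1-\zeta$,
$$\frac{\log D_N^+(T_S)}{\log N} \rightarrow \beta+\zeta-1,
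\qquad \mbox{whereas} \quad D_N(T_S)=(1-p)^N \gamma+O(N).$$
\end{thm}

{\sc Remarks}.
1. In \cite{Chan17} the limit in (c) is asserted for $D_N$.
No stopping rule with ${\rm ARL}(T) \geq \gamma$ can satisfy that assertion.
On $\{\cN=\emptyset\}$ the data follow $P_\infty$, so
\begin{equation} \label{empty}
D_N(T) \geq E_1 T \geq (1-p)^N \gamma,
\end{equation}
and the right-hand side is $\exp\{[1+o(1)]N^\zeta\}$ when $\beta>1-\zeta$.
The argument in Section 7 of \cite{Chan17} treats every $m$ with $|m-Np| \leq N^{(1+\zeta)/2}$
as asymptotic to $Np$, but in this domain the range includes $m=0$.

2. Passing to $D_N^+$ removes only the event that no change takes place.
By Theorems \ref{thm1} and \ref{thm2}, $T_S$ is then optimal in all three domains,
with the delays given in \cite{Chan17}.
The same is true if $\# \cN$ is fixed, see Appendix B.

\section{Proof of Theorem \ref{thm1}}

We begin with an elementary moment inequality, of the type found in von Bahr and Esseen \cite{BE65}.

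\begin{lem} \label{lem1}
If $\Lambda \geq 0$, $E\Lambda=1$ and $1<q \leq 2$, then
$$E(1-p+p\Lambda)^q \leq 1+p^q E\Lambda^q.$$
\end{lem}

{\sc Proof}.
For $a,z \geq 0$ we have $(a+z)^{q-1} \leq a^{q-1}+z^{q-1}$. Integration in $z$ gives
$$(a+z)^q \leq a^q+qa^{q-1}z+z^q.$$
Put $a=1-p$, $z=p\Lambda$ and take expectations.
By convexity, $a^q+qa^{q-1}p \leq (a+p)^q=1$. $\square$

\medskip
The next lemma is not asymptotic.
The idea of selecting $s$ with a small conditional false alarm probability is due to Lai \cite{Lai95}.

\begin{lem} \label{lem2}
Let $E_\infty T \geq \gamma$, let $k \geq 1$ be an integer and let $1<q \leq 2$.
For some $s \geq 1$, the probability $\pi=P_s\{T<s+k \mid T \geq s\}$ satisfies
\begin{equation} \label{key}
\pi^q \leq \exp\Big\{-(q-1)\log\frac{\gamma}{k}+Np^q e^{q(q-1)k\mu^2/2}\Big\}.
\end{equation}
\end{lem}

{\sc Proof}.
We have
$$\sum_{s \geq 1} P_\infty\{s \leq T<s+k\} \leq k,
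\qquad \sum_{s \geq 1} P_\infty\{T \geq s\}=E_\infty T \geq \gamma.$$
Hence there is an $s$ with $P_\infty\{T \geq s\}>0$ and $P_\infty\{T<s+k \mid T \geq s\} \leq k/\gamma$.

The likelihood ratio of $P_s$ to $P_\infty$, for the data up to time $t=s+k-1$, is
$$L=\prod_{n=1}^N (1-p+p\Lambda_n), \qquad \Lambda_n=e^{\mu S_{nst}-k\mu^2/2}.$$
Under $P_\infty$ it is independent of $\{T \geq s\}$. By H\"older's inequality,
$$\pi=E_\infty(L {\bf I}_{\{T<s+k\}} \mid T \geq s) \leq (k/\gamma)^{(q-1)/q}(E_\infty L^q)^{1/q}.$$
The $\Lambda_n$ are independent under $P_\infty$, with mean 1 and $q$th moment $e^{q(q-1)k\mu^2/2}$.
Lemma \ref{lem1} and $1+z \leq e^z$ therefore give
$E_\infty L^q \leq \exp(Np^q e^{q(q-1)k\mu^2/2})$, and (\ref{key}) follows. $\square$

\medskip
It remains to choose $k$ and $q$.

\medskip
Case 1: $\frac{1-\zeta}{2}<\beta<1-\zeta$.
Fix $0<\delta<1$, and take $q=q_*$ and $k=\lfloor (1-\delta)2\mu^{-2}\rho\log N \rfloor$.
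By (\ref{id1}),
$$Np^q e^{q(q-1)k\mu^2/2}=O(N^{1-q\beta+(1-\delta)q(q-1)\rho})=O(N^{\zeta-\delta q(q-1)\rho})=o(N^\zeta).$$
The exponent in (\ref{key}) is thus asymptotic to $-(q-1)N^\zeta$.

\medskip
Case 2: $\beta>1-\zeta$.
Take $k=\lfloor \frac{1}{2}e^{-\mu^2}N^{\beta+\zeta-1} \rfloor$ and $q=1+1/k$. Then
$$(q-1)\log(\gamma/k) \sim 2e^{\mu^2}N^{1-\beta}, \qquad Np^q e^{q(q-1)k\mu^2/2} \leq e^{\mu^2}Np.$$
The exponent in (\ref{key}) is thus at most $-[1+o(1)]e^{\mu^2}N^{1-\beta}$.

\medskip
In both cases $\pi=o(N^{-1})$.
Let $B$ be an event determined by $\cN$, with $P(B) \geq 1/(N+1)$.
Since $B$ is independent of $\{T \geq s\}$,
\begin{equation} \label{cond}
E_s(T-s+1 \mid T \geq s, \ B) \geq k[1-\pi/P(B)]=[1-o(1)]k.
\end{equation}
We take $B$ to be the sure event for $D_N$, and $B=\{\cN \neq \emptyset\}$ for $D_N^+$.
Case 2 gives (b), and Case 1 gives (a) on letting $\delta \downarrow 0$. $\square$

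\section{Proof of Theorem \ref{thm2}}

Let $Y$ be standard normal.
The threshold is bounded by the union argument of \cite{Chan17}.
Since $EW(Y)=\lambda(\frac{1}{2}+\frac{1}{\sqrt{2}})=1$, we have $E_\infty e^{V_{st}}=1$,
and so $P_\infty\{V_{st} \geq b\} \leq e^{-b}$.
With $j=\lfloor 2\gamma \rfloor$, Markov's inequality and a sum over the windows in $[1,j]$ give
$$\tfrac{1}{2}<1-\tfrac{\gamma}{j+1} \leq P_\infty\{T_S \leq j\} \leq \tfrac{1}{2}j(j+1)e^{-b}.$$
Hence $b \leq \log(4\gamma^2+2\gamma)$.

From now on we make the further assumptions of the theorem,
so that $b \leq N^{\zeta+o(1)}$ and $p_0 \sim cN^{-x^2/2}$. Define
$$f(z)=\frac{1}{1+p_0[W(z)-1]}, \qquad \psi(\tau)=Ef(Y+\tau),$$
and for $A \subset \{1,\ldots,N\}$,
$$d(A)=\sup_{\nu \geq 1} E_\nu(T_S-\nu+1 \mid T_S \geq \nu, \ \cN=A).$$
Lemma \ref{lem3} bounds $d$ in terms of $\psi$, and Lemma \ref{lem4} estimates $\psi$.

\begin{lem} \label{lem3}
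Let $k \in \cK$, $\# A=m$ and $\eta=e^b \psi(0)^{N-m}\psi(\mu\sqrt{k})^m$.
If $\eta<1$, then $d(A) \leq k/(1-\eta)$. Moreover $d(\emptyset) \leq \gamma$.
\end{lem}

{\sc Proof}.
Divide the times from $\nu$ onwards into consecutive windows of length $k$.
Given $\cN=A$, their scores are i.i.d. and independent of $\{T_S \geq \nu\}$.
Each score $V$ is below $b$ with probability at most $e^b Ee^{-V}=\eta$.
The rule stops no later than the end of the first window with $V \geq b$, which gives the first bound.

If $\cN=\emptyset$, compare $T_S$ with the rule that ignores windows starting before $\nu$.
That rule stops no earlier than $T_S$, is independent of $\{T_S \geq \nu\}$,
and has mean $\nu-1+\gamma$. $\square$

\begin{lem} \label{lem4}
{\rm (a)} $\psi(0) \leq 1+N^{\zeta-1+o(1)}$.

{\rm (b)} $\psi(\tau) \leq (\lambda p_0)^{-1}e^{-\tau^2/6}$ for $\tau \geq 0$.

{\rm (c)} If $\tau=\tau_N \geq \mu$, $\tau/\sqrt{2\log N} \rightarrow v$ and $v \leq u \leq x$, then
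$$\psi(0)-\psi(\tau) \geq N^{(u^2-x^2)/2-(u-v)^2+o(1)}.$$
\end{lem}

{\sc Proof}.
(a) The variable $U=p_0[W(Y)-1]$ has mean 0 and exceeds $-\frac{1}{2}$. For $1<a<2$,
$$f(Y)=1-U+\frac{U^2}{1+U} \leq 1-U+2\min(U^2,|U|) \leq 1-U+2|U|^a.$$
Since $EW(Y)^a<\infty$, we get $\psi(0) \leq 1+O(p_0^a)$, and $a$ can be arbitrarily close to 2.

(b) We have $f \leq 1/(p_0W)$ and $(z^+)^2/4 \geq \tau z/3-\tau^2/9$. Hence
$$\lambda p_0\psi(\tau) \leq Ee^{-\tau(Y+\tau)/3+\tau^2/9}=e^{-\tau^2/6}.$$

(c) As $f$ is nonincreasing, $f(Y)-f(Y+\tau) \geq 0$.
If $Y \geq 0$, then $W(Y) \leq e^{-\mu^2/4}W(Y+\tau)$, and so
\begin{eqnarray*}
f(Y)-f(Y+\tau) & = & p_0[W(Y+\tau)-W(Y)]f(Y)f(Y+\tau) \\
& \geq & (1-e^{-\mu^2/4}) \, p_0W(Y+\tau) \, f(Y+\tau)^2.
\end{eqnarray*}
The event $\{0 \leq Y-(u-v)\sqrt{2\log N} \leq 1\}$ has probability $N^{-(u-v)^2+o(1)}$.
Uniformly on this event $p_0W(Y+\tau)=N^{(u^2-x^2)/2+o(1)}$,
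and therefore $f(Y+\tau)=N^{o(1)}$ because $u \leq x$.
Taking expectations gives (c). $\square$

\medskip
By Lemma \ref{lem4}(a) and $z \leq e^{z-1}$, the number $\eta$ in Lemma \ref{lem3} satisfies
\begin{eqnarray}
\log\eta & \leq & N^{\zeta+o(1)}+m\log\psi(\mu\sqrt{k}), \label{eta1} \\
\log\eta & \leq & N^{\zeta+o(1)}-m[\psi(0)-\psi(\mu\sqrt{k})], \label{eta2}
\end{eqnarray}
where the $o(1)$ terms do not depend on $m$ or $k$.

We first apply (\ref{eta1}) to long windows.
The set $\cK$ meets $[h,2rh]$ for every $h \geq 1$.
Indeed it contains $\lceil h \rceil$ if $h \leq k_1$,
and otherwise we take $\lfloor r^jk_1 \rfloor$ for the least $j$ with $r^jk_1 \geq \lceil h \rceil$.
Fix $\epsilon>0$, let $1 \leq m_1 \leq N^\zeta$,
and choose $k \in \cK$ in this way for $h=N^{\zeta+\epsilon}/m_1$.
As $k \geq N^\epsilon$, Lemma \ref{lem4}(b) gives $\log\psi(\mu\sqrt{k}) \leq -k\mu^2/7$ for large $N$.
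By (\ref{eta1}), $\eta \rightarrow 0$ uniformly over $m \geq m_1$. Hence
\begin{equation} \label{long}
\max_{\# A \geq m_1} d(A)=O(N^{\zeta+\epsilon}/m_1).
\end{equation}
In particular $d(A)=O(N)$ uniformly over nonempty $A$.

Let $d_*=\max_{\# A \geq Np/2} d(A)$. By Markov's inequality,
$$P\{\# \cN<Np/2\} \leq 2^{Np/2}E2^{-\# \cN} \leq (2/e)^{Np/2}=o(N^{-1}).$$
Since $P\{\cN \neq \emptyset\} \rightarrow 1$, averaging over $\cN$ yields
\begin{equation} \label{avg}
D_N^+(T_S) \leq d_*+o(1), \qquad D_N(T_S) \leq D_N^+(T_S)+(1-p)^N\gamma.
\end{equation}
For $\beta<1-\zeta$ the last term is at most $\gamma e^{-Np}$, which tends to 0.
We now bound $d_*$ in each domain.

\medskip
Case 0: $\beta<\frac{1-\zeta}{2}$.
Take $k=1$, and $u=v=0$ in Lemma \ref{lem4}(c). For $m \geq Np/2$,
$$m[\psi(0)-\psi(\mu)] \geq N^{1-\beta-x^2/2+o(1)}.$$
Since $1-\beta-x^2/2>\zeta$, it follows from (\ref{eta2}) that $\eta \rightarrow 0$.
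Thus $d_* \leq 1+o(1)$.
Delays are at least 1, so (\ref{avg}) proves (a).

\medskip
Case 1: $\frac{1-\zeta}{2}<\beta<1-\zeta$.
Let $u=q_*\sqrt{\rho}$ and fix $v \in (\sqrt{\rho},u)$.
Take $k=\lceil 2\mu^{-2}v^2\log N \rceil$, which is in $\cK$ for large $N$.
By (\ref{id2}) we have $u \leq x$ and
$$\tfrac{1}{2}(u^2-x^2)-(u-v)^2>\beta-x^2=\beta+\zeta-1.$$
So by Lemma \ref{lem4}(c) there is an $\epsilon>0$ such that
$m[\psi(0)-\psi(\mu\sqrt{k})] \geq N^{\zeta+\epsilon}$ for $m \geq Np/2$ and large $N$.
Again $\eta \rightarrow 0$ by (\ref{eta2}), and $d_* \leq [1+o(1)]k$.
Letting $v \downarrow \sqrt{\rho}$, we obtain (b) from (\ref{avg}) and Theorem \ref{thm1}(a).

\medskip
Case 2: $\beta>1-\zeta$.
By (\ref{long}) with $m_1=Np/2$, we have $d_*=O(N^{\beta+\zeta-1+\epsilon})$ for every $\epsilon>0$.
The limit in (c) follows from (\ref{avg}) and Theorem \ref{thm1}(b).
The formula for $D_N(T_S)$ follows from (\ref{empty}), (\ref{avg}) and $D_N^+(T_S)=O(N)$. $\square$

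\appendix

\section{Motivation for the choice of $q_*$}

Let $k\mu^2/2=w\log N$, with $w>0$ and $q$ fixed.
The negative term in the exponent of (\ref{key}) dominates when $1-q\beta+q(q-1)w<\zeta$, that is, when
$$w<\frac{q\beta-x^2}{q(q-1)}=\frac{x^2}{q}-\frac{y^2}{q-1}.$$
The right-hand side increases for $1<q<x/(x-y)$ and decreases afterwards.
Its maximum over $(1,2]$ is therefore attained at $q_*$, and by (\ref{id1}),
$$\rho(\beta,\zeta)=\max_{1<q \leq 2} \frac{q\beta-(1-\zeta)}{q(q-1)}.$$
The two lines of (\ref{rho}) correspond to a maximum at the endpoint and in the interior.
In the second line the second moment is too large,
and lowering the order does the work that is otherwise done by truncation.

\section{The minimax setting}

Define the worst-case delay over sets of size $m$ by
$$D_{N,m}(T)=\sup_{\nu \geq 1} \max_{\# A=m} E_\nu(T-\nu+1 \mid T \geq \nu, \ \cN=A).$$
This does not depend on $p$.
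The lower bounds in the following theorem are Theorem 4 of \cite{Chan17}.

\begin{thm} \label{thm3}
Let $m \sim N^{1-\beta}$.
Theorem {\rm \ref{thm1}} and the limits in Theorem {\rm \ref{thm2}(a)--(c)}
hold with $D_{N,m}$ in place of $D_N^+$.
The bound in Theorem {\rm \ref{thm1}(b)} holds for every $\zeta>0$.
\end{thm}

{\sc Proof}.
Take $p=m/N$.
Then $m$ is a mode of the binomial variable $\# \cN$, so $P\{\# \cN=m\} \geq 1/(N+1)$.
With $B=\{\# \cN=m\}$, the left-hand side of (\ref{cond}) is at most $D_{N,m}(T)$.
This gives the lower bounds, and Case 2 of Section 4 makes no use of $\zeta<1$.
The upper bounds follow from $D_{N,m}(T_S) \leq d_*$ and Cases 0--2 of Section 5. $\square$

\end{document}
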